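\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Propagation of carbonation fronts in concrete:\\
The $\sqrt{t}$ lower bound from a single energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Aiki--Muntean free-boundary model for the carbonation of
concrete. Aiki and Muntean proved that the depth $s(t)$ of the carbonated
layer satisfies $s(t)\ge c\sqrt{t}$ by combining a moment identity,
pointwise bounds on the concentrations and an energy inequality.

We show that the energy inequality alone is enough, and we derive it
directly from the weak formulation. The reason is that, at almost every
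time, either the front moves at a definite speed or the concentration
drops by a definite amount across the layer. The resulting constant $c$
is explicit. The argument also applies to nonlinear Henry laws, to
time-dependent boundary data and to a front that starts at the exposed
surface.
\end{abstract}

\noindent\textbf{Key words.} Concrete carbonation, free boundary, kinetic
condition, $\sqrt{t}$-law, energy estimate

\smallskip
\noindent\textbf{AMS subject classifications.} 35R35, 35B40, 80A22

\section{Introduction}

\subsection{Background}
Carbon dioxide from the air enters the pores of concrete, dissolves in the
pore water and neutralizes the alkaline compounds that protect the steel
reinforcement. The reaction is concentrated at a front, which slowly moves
inwards. Engineers commonly take the depth of this front to be
proportional to the square root of the exposure time. The mathematical
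task is to deduce this rate from a model of transport and reaction. The
estimate from below is the harder half, and our purpose is to give a short
proof of it.

\subsection{The one-phase model -- known results and idea of the proof}
Let $(0,s(t))$ be the carbonated layer, and let $u$ and $v$ be the
concentrations of CO$_2$ in the air and in the water of its pores. The
model of \cite{AM09,AM10,AM11}, called problem P, reads
\begin{align*}
&u_t-\kappa_1u_{xx}=f(u,v),\quad v_t-\kappa_2v_{xx}=-f(u,v)
   &&\text{for } 0<x<s(t),\\
&u=g(t),\quad v=h(t) &&\text{at } x=0,\\
&s'=\psi(u),\quad -\kappa_1u_x=s'(u+1),\quad -\kappa_2v_x=s'v
   &&\text{at } x=s(t),\\
&s=s_0,\quad u=u_0,\quad v=v_0 &&\text{at } t=0.
\end{align*}
Here $f(u,v)=\beta(\gamma v-u)$ is the exchange term given by Henry's law
and $\psi(r)=\alpha(\max\{r,0\})^p$ is the reaction rate. The constants
$\kappa_1,\kappa_2,\alpha,\beta,\gamma$ are positive, and $p\ge1$.

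Aiki and Muntean proved existence and uniqueness of weak solutions in
\cite{AM09}. In \cite{AM10} they showed that $s(t)$ tends to infinity and
grows at most like $\sqrt t$. The matching estimate
\begin{equation}\label{goal}
s(t)\ge c\sqrt t\quad\text{for } t\ge0
\end{equation}
is the main result of \cite{AM11} (Theorem 2.3 there; we follow the
numbering of the arXiv version). They extended it to nonlinear Henry laws
and time-dependent boundary data in \cite{AM13}. Following their work,
Zurek \cite{Zurek} obtained the $\sqrt t$-law for a finite volume scheme.

The proof of \eqref{goal} in \cite{AM11} rests on three lemmas:
\begin{itemize}
\item[(i)] an identity for the first moment $\int_0^{s}x(u+v)\,dx$;
\item[(ii)] positivity and time-independent pointwise bounds for $u$ and $v$;
\item[(iii)] an energy inequality.
\end{itemize}
Statements (ii) and (iii) are imported from \cite{AM10}. Together with the
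inequalities of H\"older and Young, they serve to estimate the terms of
(i). All three tools reappear in \cite{AM13}. This raises a question:

\smallskip
\emph{How much of this is needed to keep the front moving at the rate
$\sqrt t$?}
\smallskip

We show that (i) and (ii) can both be dropped. From (iii), the proof in
\cite{AM11} retains the dissipation of $v$ and discards that of $u$. We
retain the dissipation of $u$. Suppose that $g$ is a constant $g_*$. While
$u\ge g_*/2$ at the front, the speed is at least $\psi(g_*/2)$, so such
times occupy $O(s(T))$ of the interval $[0,T]$. At all other times $u$
drops by more than $g_*/2$ across the layer, which dissipates energy at a
rate at least of order $1/s(T)$. The available energy is $O(s(T))$, so
these times occupy $O(s(T)^2)$. Hence $T=O(s(T)+s(T)^2)$.

The energy inequality itself is due to Aiki and Muntean
\cite[Lemma 3.4]{AM10}. Our contribution is the observation that it
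implies \eqref{goal} through this alternative. A qualitative relative of
the argument occurs in \cite{KAM}, for a model of diffusion into rubber:
a bounded front would force convergence to a stationary state that is
incompatible with the kinetic law. That argument gives no rate.

Section \ref{large} contains the complete proof of \eqref{goal}, including
the energy estimate. Section \ref{ext} gives extensions and is not needed
for the main theorem.

\section{Large-time growth of the free boundary}\label{large}

Weak solutions are defined on the fixed domain $Q(T)=(0,T)\times(0,1)$, in
terms of
\[
\bar u(t,y)=u(t,s(t)y),\qquad \bar v(t,y)=v(t,s(t)y).
\]
We write $H=L^2(0,1)$, with inner product $(\cdot,\cdot)_H$ and norm
$|\cdot|_H$, and $X=\{z\in H^1(0,1):z(0)=0\}$. The pairing of $X^*$ with
$X$ is $\langle\cdot,\cdot\rangle_X$, and
$V_0(T)=L^\infty(0,T;H)\cap L^2(0,T;X)$. The notion of solution is that of
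\cite[Definition 2.1]{AM11}.

\begin{definition}
A triplet $\{s,u,v\}$ is a \emph{weak solution} of P on $[0,T]$ if it has
the following properties, where $\bar f=f(\bar u,\bar v)$.
\begin{itemize}
\item[(S1)] $s\in W^{1,\infty}(0,T)$ is positive on $[0,T]$, and
$\bar u,\bar v$ belong to
$W^{1,2}(0,T;X^*)\cap L^2(0,T;H^1(0,1))\cap L^\infty(Q(T))$.
\item[(S2)] $\bar u-g,\ \bar v-h\in L^2(0,T;X)$ and
$(u(0),v(0))=(u_0,v_0)$.
\item[(S3)] $s(0)=s_0$ and $s'=\psi(\bar u(\cdot,1))$ a.e.\ on $(0,T)$.
\item[(S4)] For every $z\in V_0(T)$,
\[
\int_0^T\!\Big\{\langle\bar u_t,z\rangle_X
+\frac{\kappa_1}{s^2}(\bar u_y,z_y)_H
+\frac{s'}{s}\big(\bar u(\cdot,1)+1\big)z(\cdot,1)\Big\}dt
=\int_0^T\!\Big(\bar f+\frac{s'}{s}y\bar u_y,z\Big)_Hdt.
\]
\item[(S5)] For every $z\in V_0(T)$,
\[
\int_0^T\!\Big\{\langle\bar v_t,z\rangle_X
+\frac{\kappa_2}{s^2}(\bar v_y,z_y)_H
+\frac{s'}{s}\bar v(\cdot,1)z(\cdot,1)\Big\}dt
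=\int_0^T\!\Big(-\bar f+\frac{s'}{s}y\bar v_y,z\Big)_Hdt.
\]
\end{itemize}
It is a weak solution on $[0,\infty)$ if this holds for every $T>0$.
\end{definition}

By (S1) and (S3), $s_0>0$ and $s$ is nondecreasing. The assumptions of
\cite{AM11} are:
\begin{itemize}
\item[(A1)] $f(u,v)=\beta(\gamma v-u)$ with constants $\beta,\gamma>0$;
\item[(A2)] $g,h\in W^{1,2}_{loc}([0,\infty))\cap L^\infty(0,\infty)$ are
nonnegative;
\item[(A3)] $u_0,v_0\in L^\infty(0,s_0)$ are nonnegative.
\end{itemize}
Under (A1)--(A3), problem P has exactly one nonnegative weak solution on
$[0,\infty)$; see \cite{AM09} and \cite[Theorem 2.2]{AM11}. Our proof does
not use this fact, since it applies to any weak solution.

We now state the main theorem of \cite{AM11}, with an explicit constant.

\begin{theorem}\label{main}
Assume {\rm(A1)} and {\rm(A3)}, and let $g\equiv g_*$ and $h\equiv h_*$ be
positive constants with $\gamma h_*=g_*$. Put
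\[
E_0=\frac12\int_0^{s_0}\big(|u_0-g_*|^2+\gamma|v_0-h_*|^2\big)dx,\qquad
K=g_*+\frac{g_*^2+\gamma h_*^2}{2}.
\]
Then every weak solution of {\rm P} on $[0,\infty)$ satisfies
\[
s(t)\ge c\sqrt t\quad\text{for } t\ge0,\qquad\text{where}\quad
c=\Big\{\frac{1}{s_0\,\psi(g_*/2)}
+\frac{4}{\kappa_1g_*^2}\Big(\frac{E_0}{s_0}+K\Big)\Big\}^{-1/2}.
\]
\end{theorem}

The proof needs one lemma. The only result that we quote is the standard
chain rule \cite[Chapter III, Lemma 1.2]{Temam}: if
$w\in L^2(0,T;X)\cap W^{1,2}(0,T;X^*)$, then $w\in C([0,T];H)$, and
$|w|_H^2$ is absolutely continuous with derivative
$2\langle w_t,w\rangle_X$.

\begin{lemma}[cf.\ {\cite[Lemma 3.4]{AM10}}]\label{energy}
In the setting of Theorem \ref{main},
\[
\kappa_1\int_0^T\frac{|\bar u_y|_H^2}{s}\,dt\le E_0+Ks(T)
\quad\text{for } T>0.
\]
\end{lemma}

\begin{proof}
Put $U=\bar u-g_*$, $W=\bar v-h_*$, $a=\bar u(\cdot,1)$ and
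$b=\bar v(\cdot,1)$. By (S1) and (S2), $sU$ and $sW$ belong to $V_0(T)$.
Take $z=sU$ in (S4). The chain rule and an integration by parts in $y$
give
\[
s\langle\bar u_t,U\rangle_X
=\frac{d}{dt}\Big(\frac s2|U|_H^2\Big)-\frac{s'}2|U|_H^2,\qquad
s'(y\bar u_y,U)_H=\frac{s'}2(a-g_*)^2-\frac{s'}2|U|_H^2 .
\]
The two terms $-\frac{s'}2|U|_H^2$ lie on opposite sides of (S4) and
cancel. Since
$\frac12(a-g_*)^2-(a+1)(a-g_*)=g_*-a+\frac12(g_*^2-a^2)$, what remains is
\begin{equation}\label{eu}
\Big[\frac s2|U|_H^2\Big]_0^T+\kappa_1\int_0^T\frac{|\bar u_y|_H^2}{s}\,dt
=\int_0^T\Big\{s(\bar f,U)_H
+s'\Big(g_*-a+\frac{g_*^2-a^2}{2}\Big)\Big\}dt.
\end{equation}
The same computation with $z=sW$ in (S5), where $b$ takes the place of
$a+1$, gives
\begin{equation}\label{ev}
\Big[\frac s2|W|_H^2\Big]_0^T+\kappa_2\int_0^T\frac{|\bar v_y|_H^2}{s}\,dt
=\int_0^T\Big\{-s(\bar f,W)_H+s'\,\frac{h_*^2-b^2}{2}\Big\}dt.
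\end{equation}
Add $\gamma$ times \eqref{ev} to \eqref{eu}. As $\gamma h_*=g_*$, we have
$\bar f=-\beta(U-\gamma W)$, so the exchange terms contribute
$s(\bar f,U-\gamma W)_H\le0$. As $s'\ge0$ and $s'a=\psi(a)a\ge0$, the
terms containing $s'$ add up to at most $Ks'$, whose integral is at most
$Ks(T)$. On the left, the terms at $t=0$ add up to $-E_0$. Dropping the
terms at $t=T$ and the term with $\kappa_2$, which are nonnegative, we
obtain the claim.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Let $T>0$. For a.e.\ $t\in(0,T)$ there are two possibilities. If
$\bar u(t,1)\ge g_*/2$, then $s'(t)\ge\psi(g_*/2)$ by (S3). Otherwise,
\[
\frac{g_*}{2}<\bar u(t,0)-\bar u(t,1)=-\int_0^1\bar u_y(t,y)\,dy
\le|\bar u_y(t)|_H .
\]
Since $s(t)\le s(T)$, in both cases
\begin{equation}\label{key}
1\le\frac{s'(t)}{\psi(g_*/2)}
+\frac{4s(T)}{g_*^2}\,\frac{|\bar u_y(t)|_H^2}{s(t)} .
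\end{equation}
We integrate over $(0,T)$, apply Lemma \ref{energy}, and finally use
$s(T)\le s(T)^2/s_0$:
\begin{equation}\label{final}
T\le\frac{s(T)}{\psi(g_*/2)}
+\frac{4s(T)}{\kappa_1g_*^2}\big(E_0+Ks(T)\big)
\le\frac{s(T)^2}{c^2}.
\end{equation}
This proves the theorem.
\end{proof}

\section{More general data -- Variable exposure and the limit
$s_0\to0$}\label{ext}

Moments and pointwise bounds are also unnecessary for the lower estimates
of \cite{AM13} and \cite[Section 3]{AM11}. The only additional tool is
Gronwall's lemma.

\begin{theorem}\label{general}
Let $f(u,v)=\phi(\gamma v-u)$, where $\phi$ is continuous and
nondecreasing with $\phi(0)=0$. Let $g,h\in W^{1,2}(0,T)$ with
$g\ge g_0$ for a constant $g_0>0$. Define $E_0$ as before, with
$g(0),h(0)$ in place of $g_*,h_*$, and put $d=\gamma h-g$,
$m=|g'|+|h'|$,
\[
M=\int_0^Tm\,dt,\qquad
K_1=\max_{[0,T]}\Big(g+\frac{g^2+\gamma h^2}{2}\Big)
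+\frac{1+\gamma}{2}M+\int_0^T\phi(d)\,d\;dt .
\]
Then every weak solution of {\rm P} on $[0,T]$ satisfies
\begin{equation}\label{gen}
t\le\frac{s(t)}{\psi(g_0/2)}
+\frac{4e^Ms(t)}{\kappa_1g_0^2}\big(E_0+K_1s(t)\big)
\quad\text{for } 0\le t\le T.
\end{equation}
\end{theorem}

\begin{proof}
Put $U=\bar u-g$, $W=\bar v-h$ and
$E=\frac s2(|U|_H^2+\gamma|W|_H^2)$. We repeat the proof of Lemma
\ref{energy}, multiplying the test functions by the indicator function of
$(0,t)$; compare \cite[Lemma 3.3]{AM13}. There are two changes. First,
the integrand on the right acquires the term
\[
-sg'(1,U)_H-\gamma sh'(1,W)_H\le m\Big(E+\frac{1+\gamma}{2}s\Big),
\]
where we used $|(1,w)_H|\le\frac12(1+|w|_H^2)$. Second, with
$r=\gamma\bar v-\bar u$, the exchange term satisfies
\[
\bar f\,(U-\gamma W)=\phi(r)(d-r)\le\phi(d)\,d .
\]
Indeed, $\phi(r)(d-r)$ can be positive only if $r$ lies between $0$ and
$d$, and then $|\phi(r)|\le|\phi(d)|$ and $|d-r|\le|d|$. Consequently,
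\[
F(t):=E(t)+\kappa_1\int_0^t\frac{|\bar u_y|_H^2}{s}\,d\tau
\le E_0+K_1s(t)+\int_0^tmF\,d\tau .
\]
Since $s$ is nondecreasing, Gronwall's lemma yields
$F(t)\le e^M(E_0+K_1s(t))$. As $\bar u(\cdot,0)\ge g_0$, inequality
\eqref{key} holds a.e.\ on $(0,t)$ with $g_0$ and $s(t)$ in place of $g_*$
and $s(T)$. Integrating it gives \eqref{gen}.
\end{proof}

In \cite[Theorem 2.2]{AM13} it is assumed in addition that $g-g_*$ and
$h-h_*$ belong to $W^{1,1}(0,\infty)$, with $\gamma h_*=g_*$. Then $g$ and
$h$ are bounded and $m$ and $d$ are integrable, so $M$ and $K_1$ are
bounded independently of $T$. As in \eqref{final}, inequality \eqref{gen}
gives the lower bound \eqref{goal} of that theorem.

In \cite[Theorem 3.1]{AM11}, a front with $s(0)=0$ is constructed as a
uniform limit of fronts $s_n$ with $s_n(0)\to0$ and with constant initial
concentrations $g(0)$ and $h(0)$. For these data $E_0=0$. One of the two
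terms on the right of \eqref{gen} is at least $t/2$, so
\[
s_n(t)\ge\min\Big\{\frac{\psi(g_0/2)}{2}\,t,\
\Big(\frac{\kappa_1g_0^2}{8e^MK_1}\,t\Big)^{1/2}\Big\}
\quad\text{for } 0\le t\le T .
\]
The right-hand side does not depend on $n$, and hence it also bounds the
limit $s$ from below. Near $t=0$ this improves the bound of order
$t^{\max\{p,2\}}$ used in \cite{AM11} to one of order $t$. That order is
optimal, because $s$ is Lipschitz continuous and $s(0)=0$.

\section*{A comment on the constant}
The constant in Theorem \ref{main} involves neither the diffusivity
$\kappa_2$ nor the exchange rate $\beta$. For large times, the reaction
parameters and the initial data drop out as well. If the threshold $g_*/2$
is replaced by any $\theta\in(0,g_*)$, the first inequality in
\eqref{final} becomes
\[
T\le\frac{s(T)}{\psi(\theta)}
+\frac{s(T)\big(E_0+Ks(T)\big)}{\kappa_1(g_*-\theta)^2}.
\]
Dividing by $s(T)^2$, and letting first $T\to\infty$ and then
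$\theta\to0$, we find
\[
\liminf_{t\to\infty}\frac{s(t)^2}{t}\ge\frac{\kappa_1g_*^2}{K}
=\frac{2\kappa_1g_*}{2+g_*+h_*}.
\]
We do not claim that this constant is sharp.

\begin{thebibliography}{9}

\bibitem{AM09}
T.~Aiki and A.~Muntean,
\emph{Existence and uniqueness of solutions to a mathematical model
predicting service life of concrete structures},
Adv. Math. Sci. Appl., 19 (2009), pp.~109--129.

\bibitem{AM10}
T.~Aiki and A.~Muntean,
\emph{Large time behavior of solutions to a moving-interface problem
modeling concrete carbonation},
Commun. Pure Appl. Anal., 9 (2010), pp.~1117--1129.

\bibitem{AM11}
T.~Aiki and A.~Muntean,
\emph{A free-boundary problem for concrete carbonation: Rigorous
justification of the $\sqrt t$-law of propagation},
arXiv:1102.3452 (2011). Journal version, with an extended title:
Interfaces Free Bound., 15 (2013), pp.~167--180.

\bibitem{AM13}
T.~Aiki and A.~Muntean,
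\emph{Large-time asymptotics of moving-reaction interfaces involving
nonlinear Henry's law and time-dependent Dirichlet data},
Nonlinear Anal., 93 (2013), pp.~3--14; numbering as in arXiv:1301.1709.

\bibitem{KAM}
K.~Kumazaki, T.~Aiki and A.~Muntean,
\emph{A free boundary problem describing migration into rubbers -- quest
of the large time behavior},
arXiv:2102.12766 (2021).

\bibitem{Temam}
R.~Temam,
\emph{Navier--Stokes Equations: Theory and Numerical Analysis},
North-Holland, Amsterdam, 1977.

\bibitem{Zurek}
A.~Zurek,
\emph{Numerical approximation of a concrete carbonation model: study of
the $\sqrt t$-law of propagation},
Numer. Methods Partial Differential Equations, 35 (2019); hal-01839277.

\end{thebibliography}

\end{document}
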